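# Thermodynamic limit of arbitrary eigenstates of the Dicke-Jaynes-Cummings-Gaudin and Richardson models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit $N\to\infty$ of every eigenstate with bounded excitation density in the Dicke-Jaynes-Cummings-Gaudin and Richardson models of $N$ spins-1/2. All collective observables in a single eigenstate are shown to be fixed by the limit $F(z)$ of the eigenvalue of the generating function of the conserved charges, with no exceptional states. This proves the strong generalised eigenstate thermalisation hypothesis for these observables. The limit state is the Haar measure on a compact abelian group, and its two-point function is the reproducing kernel of the Bergman space with weight $1/|F|$. We also find which functions $F$ occur, count the eigenstates with a given $F$, and obtain the steady state after a quench when the long-time limit is taken first. The levels are arbitrary within a bounded band, and nothing is assumed about the Bethe roots.

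## 1. Introduction

The inhomogeneous Dicke model of quantum optics [1] and Richardson's pairing model [2] are both built on the rational Gaudin algebra [3]. For the first of these, also called the Dicke-Jaynes-Cummings-Gaudin (DJCG) model, Tschirhart and Faribault [4] expressed overlaps and form factors as determinants involving only the eigenvalues of the conserved charges. Such formulas serve mainly to study relaxation after a quench. A steady state is, however, a sum over exponentially many eigenstates, and its exact evaluation has been confined to small systems [5].

One therefore wants to know what a single highly excited eigenstate looks like at large $N$. The generalised eigenstate thermalisation hypothesis [6] asserts that eigenstates with the same macroscopic charges have the same expectation values. In its strong form it allows no exceptional eigenstates. This matters for quenches, which may populate an exponentially small part of the spectrum. The hypothesis is not automatic: it fails in the XXZ chain if only the local charges are used [7].

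The closest earlier work is that of Gorohovsky and Bettelheim [8]. They computed expectation values in the Richardson model by assuming that the Bethe roots condense on finitely many arcs; see also [9]. On the mean-field side, Yuzbashyan and collaborators [10] argued that the late dynamics is governed by the complex zeros of the squared Lax vector. Mori [11] related eigenstates of permutation-symmetric models to classical time averages. The rigorous results we know of concern Gibbs states [12, 13], or dynamics with $N\to\infty$ taken at fixed time [12]. They do not control an individual excited eigenstate.

Here we prove the strong hypothesis for the collective observables of both models and identify the limit state. Any limit of eigenstates is a measure invariant under the classical Gaudin flows, as in the theory of quantum ergodicity. The difficulty is that the classical phase space is infinite-dimensional, so the Liouville theorem does not apply. We show that each level set of the charges nevertheless carries exactly one invariant measure.

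Section 2 sets up the limit and states the main theorem. Section 3 computes the two-point function, and section 4 deduces the uniqueness of the measure. The last three sections apply the result to form factors, to the counting of eigenstates and to quenches.

## 2. The rational Gaudin algebra at large $N$

### 2.1 Realisations and conserved charges

We treat together the DJCG model, labelled $\kappa=1$, and the Richardson model, labelled $\kappa=0$:

$$
\begin{aligned}
H&=\omega b^\dagger b+\sum_j\epsilon_jS^z_j+\frac g{\sqrt N}\sum_j(b^\dagger S_j^-+bS_j^+), &\hbar&=2g^2/N &&(\kappa=1),\\
H&=\sum_j\epsilon_jS^z_j-\frac gN\sum_{j,k}S_j^+S_k^-, &\hbar&=-2g/N &&(\kappa=0).
\end{aligned}\tag{1}
$$

The real constants $g\ne0$ and $\omega$ are fixed, and we put $\alpha=N|\hbar|/2$. The levels $\epsilon_j$ lie in a fixed compact interval $I$. They may depend on $N$ and may coincide. The excitation number is $M=\kappa\, b^\dagger b+\sum_j(S^z_j+\frac12)$.

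Let $\hat s=\hbar\sum_j\vec S_j\delta_{\epsilon_j}$, and let $\hat B$ be the following vector orthogonal to $e_3$. For $\kappa=1$ it is given by $\hat B_1+i\hat B_2=2gb^\dagger/\sqrt N$, and for $\kappa=0$ it is the transverse part of $\hat s(I)$. The Lax vector is

$$
\hat L(z)=\int\frac{d\hat s(\epsilon)}{z-\epsilon}+\begin{cases}(z-\omega)e_3+\hat B&(\kappa=1),\\ e_3&(\kappa=0).\end{cases}\tag{2}
$$

The operators $\hat F(z)=\hat L(z)\cdot\hat L(z)$ commute with each other [3, 4]. Both $H$ and $M$ are polynomials in their Laurent coefficients at infinity. By an eigenstate we mean a joint eigenvector of the $\hat F(z)$, and we denote its eigenvalue by $F_N(z)$. For $\kappa=1$ and distinct levels, in terms of the charge eigenvalues $r_j$ of [4],

$$
F_N(z)=(z-\omega)^2+2\hbar\Big(M-\frac{N-1}2+\sum_j\frac{r_j}{z-\epsilon_j}\Big)+\frac{3\hbar^2}4\sum_j\frac1{(z-\epsilon_j)^2}.
$$

A *collective observable* $A$ is a polynomial in the components of $B$ and of finitely many integrals $s(\varphi)=\int\varphi\,ds$, with $\varphi$ continuous. We write $\hat A$ for the corresponding operator, in any ordering.

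A sequence of density matrices $\varrho_N$ has *profile* $F$ if it is supported in $M\le cN$ for some $c$ and

$$
\operatorname{tr}\varrho_N(\hat F(z)-F(z))^\dagger(\hat F(z)-F(z))\to0\qquad(z\notin I).
$$

It is *stationary* if each $\varrho_N$ commutes with all $\hat F(z)$. For eigenstates, having profile $F$ means that $F_N\to F$. By Montel's theorem, every sequence of eigenstates with $M\le cN$ has a subsequence with a profile.

Let $\mathbb H$ be the upper half-plane, $y=\operatorname{Im}z$, and $d^2z$ the area measure. Let $\mathcal A_F$ be the Hilbert space of holomorphic functions on $\mathbb H$ with $\int|f|^2|F|^{-1}d^2z<\infty$. Its reproducing kernel $\mathcal K_F(z,\zeta)$ is taken holomorphic in $z$.

**Theorem 1.** *For every profile $F$ there is a probability measure $\mu_F$, depending only on $F$, such that every stationary sequence with profile $F$ satisfies*

$$
\lim_{N\to\infty}\operatorname{tr}\varrho_N\hat A=\int A\,d\mu_F\tag{3}
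$$

*for all collective observables. In particular this holds for every sequence of eigenstates with $F_N\to F$. The measure $\mu_F$ is the Haar measure on the set $\mathcal T_F$ defined in (12), and*

$$
\lim_{N\to\infty}\operatorname{tr}\varrho_N\,\hat L(z)\cdot\hat L(\bar\zeta)=-\pi(z-\bar\zeta)^2\,\mathcal K_F(z,\zeta)\qquad(z,\zeta\in\mathbb H).\tag{4}
$$

By compactness, (3) is uniform over all eigenstates with $M\le cN$. At large $N$, any two of them with close functions $F_N$ have close expectation values of $\hat A$.

### 2.2 Classical flows

The product $a\cdot b$ is bilinear, and $|a|^2=a\cdot\bar a$. We write $\mathbf a=a\cdot\vec\sigma$, and $\|\cdot\|$ for the operator norm.

Let $X$ be the set of functions $L$ of the form (2) in which $s$ is an $\mathbb R^3$-valued measure on $I$ with total variation $|s|(I)\le\alpha$. For $\kappa=1$ we also require that $B$ be real and that $|B|^2+2s_3(I)\le4\alpha c$. With the weak topology, $X$ is compact and metrisable. Uniformly on $X$,

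$$
z^{1-\kappa}L(z)=(z+c_0)e_3+B+O(1/z).\tag{5}
$$

Here $c_0$ is fixed by the Laurent expansion of $L\cdot L$, and so is $|B|^2+2s_3(I)$ when $\kappa=1$. We put $X_F=\{L\in X:L\cdot L=F\}$.

Consider the flows

$$
\dot L(z)=\Omega(z)\times L(z),\qquad\Omega(z)=\frac{L(w)}{z-w}\ \ (w\in\mathbb R\setminus I)\quad\text{or}\quad\Omega(z)=ze_3+B.\tag{6}
$$

Their generators are denoted $\mathcal D_w$ and $\mathcal D_H$. In both cases $\dot s=\Omega(\epsilon)\times s$, and $\mathcal D_wB=L(w)\times e_3$. The flows preserve $L\cdot L$ and the measure $|s|$, so they exist for all time on $X$.

The $\mathcal D_w$ commute by the Jacobi identity. By (5), on $X_F$ the first two Laurent coefficients of $\mathcal D_w$ at $w=\infty$ span $\mathcal D_H$ and the generator of rotations about $e_3$. We call a measure *invariant* if all the flows $\mathcal D_w$ preserve it.

Each flow is a polynomial differential equation in a Banach space of measures. Its solutions extend boundedly to a complex disc $|t|\le\tau$, uniformly on $X$. Cauchy's estimate gives

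$$
\sup_X|\mathcal D^kA|\le C_A\,k!\,\tau^{-k}.\tag{7}
$$

The time-evolved observable is thus a uniformly convergent series of collective observables for $|t|<\tau$. It follows that the flows are continuous on $X$. It also follows that a measure is preserved by a flow if and only if $\int\mathcal DA\,d\mu=0$ for all $A$. In particular, invariant measures on $X_F$ are also preserved by $\mathcal D_H$ and by rotations about $e_3$.

### 2.3 Limits of quantum states

**Lemma 1.** *Let $\varrho_N$ have profile $F$. Along a subsequence, $\operatorname{tr}\varrho_N\hat A\to\int A\,d\mu$ for all $A$, where $\mu$ is a probability measure on $X_F$. If the sequence is stationary, $\mu$ is invariant. If $\frac1N\sum_j\delta_{\epsilon_j}\to\nu$, then $|s|\le\alpha\nu$ on the support of $\mu$.*

*Proof.* The generators $\hat B_a$ and $\hat s_a(\varphi)$ change $M$ by at most one, and they are uniformly bounded on $M\le cN+k$ for each fixed $k$. Their commutators are

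$$
[\hat s_a(\varphi),\hat s_b(\chi)]=i\hbar\,\varepsilon_{abc}\hat s_c(\varphi\chi),\qquad[\hat B_1,\hat B_2]=-i\hbar\quad(\kappa=1).
$$

Different orderings therefore differ by $O(1/N)$. Along a subsequence, all expectation values converge to a positive functional on the commutative algebra of collective observables. In its GNS representation the generators are bounded and commute, so the functional is a probability measure on their joint spectrum.

For real vector-valued $\vec\varphi$ we have $\|\int\vec\varphi\cdot d\hat s\|\le\frac\alpha N\sum_j|\vec\varphi(\epsilon_j)|$. For $\kappa=1$ we also have $\hat B^2+2\hat s_3(I)=2\hbar(M-\frac{N-1}2)$. These place the joint spectrum in $X$ and give the last assertion. The profile condition gives $L\cdot L=F$ almost surely.

Finally, the commutators above yield

$$
\frac1{2i\hbar}[\hat F(w),\hat A]=\widehat{\mathcal D_wA}+\cdots,\qquad i[H,\hat A]=\widehat{\mathcal D_HA}+\cdots,\tag{8}
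$$

where the dots stand for $\hbar$ times polynomials in the generators. In a stationary state the first commutator has zero expectation, so $\int\mathcal D_wA\,d\mu=0$. ∎

## 3. Two-point function

We now want to prove that invariance alone fixes the two-point function. Averages over $\mu$ are written $\mathbb E$.

**Proposition 1.** *If $\mu$ is an invariant probability measure on $X_F$, then*

$$
\mathbb E\,L(z)\cdot\overline{L(\zeta)}=-\pi(z-\bar\zeta)^2\mathcal K_F(z,\zeta).
$$

The proof rests on the harmonicity of a Lyapunov exponent, an idea taken from the theory of ergodic Schrödinger operators [14]. It is modelled on the classical relation between Green's functions and Bergman kernels [15].

### 3.1 Lyapunov exponents

Let $Z$ be the set of zeros of $F$ in $\mathbb H$. Let $\Sigma$ be the double cover of $\mathbb H\setminus Z$ with points $p=(z,\xi)$, $\xi^2=F(z)$, and put $p^*=(z,-\xi)$. The matrix $\Pi=\frac12(1+\mathbf L(z)/\xi)$ is a rank-one projector. For $\psi\neq0$ in its range we set $n(p)=\psi^\dagger\vec\sigma\psi/|\psi|^2$. This is a real unit vector with $L(z)\cdot n(p)=\xi$.

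**Lemma 2.** *Let $\mu$ be a probability measure on $X_F$ preserved by one of the flows (6), and let $\phi(p)=\mathbb E[\operatorname{Im}\Omega(z)\cdot n(p)]$. Then*

$$
\phi(p^*)=-\phi(p),\qquad\partial_z\phi=-\frac i{2\xi}\,\mathbb E[\Omega'(z)\cdot L(z)].\tag{9}
$$

*Proof.* Along a trajectory, solve $\dot U_t=-\frac i2\mathbf\Omega\,U_t$ with $U_0=1$. Then $\det U_t=1$ and $\mathbf L_t=U_t\mathbf L_0U_t^{-1}$. Choose $\psi_0(p)$ locally holomorphic in $p$, and put $\psi_t=U_t\psi_0$ and $u=\log(|\psi_1|^2/|\psi_0|^2)$. Since $\partial_t\log|\psi_t|^2=\operatorname{Im}\Omega\cdot n$, we have $\mathbb Eu=\phi$.

The norm of $\Pi$ is $|\psi(p)||\psi(p^*)|/|\det(\psi(p),\psi(p^*))|$, and this determinant is conserved. Hence

$$
u(p)+u(p^*)=\log\|\Pi_1\|^2-\log\|\Pi_0\|^2 .
$$

The right side has zero mean, which proves the first identity.

Define a scalar $\theta_t$ by $\Pi_t\psi_t'=\theta_t\psi_t$. Differentiating $\psi_t=\Pi_t\psi_t$ in $z$ gives

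$$
\partial_z\log|\psi_t|^2=\theta_t+\psi_t^\dagger\Pi_t'\psi_t/|\psi_t|^2 .
$$

The last term is a continuous function of $L_t\in X_F$, so its mean does not depend on $t$. Moreover $\theta_t\psi_0=\Pi_0U_t^{-1}\psi_t'$ and $\partial_t(U_t^{-1}\psi_t')=-\frac i2U_t^{-1}\mathbf\Omega'\psi_t$. Therefore

$$
\dot\theta_t=-\tfrac i2\operatorname{tr}(\Pi_t\mathbf\Omega')=-\frac{i}{2\xi}\,\Omega'\cdot L_t .
$$

Integrating over $0\le t\le1$ and averaging gives the second identity. ∎

### 3.2 The Bergman kernel

For the flow $\mathcal D_w$, Lemma 2 says that the function

$$
\phi_w(p)=-\frac{y\;\mathbb E[L(w)\cdot n(p)]}{(z-w)(\bar z-w)}
$$

is odd under $p\to p^*$ and satisfies

$$
\partial_z\phi_w=\frac{i\,\mathbb E[L(w)\cdot L(z)]}{2\xi\,(z-w)^2}.
$$

For fixed $p$, both statements are holomorphic in $w\in\mathbb C\setminus(I\cup\{z,\bar z\})$. They therefore remain true at $w=\bar\zeta$, where $\zeta\in\mathbb H\setminus Z$.

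Write $\phi=\phi_{\bar\zeta}$ and

$$
k(z)=-\frac{\mathbb E\,L(z)\cdot\overline{L(\zeta)}}{\pi(z-\bar\zeta)^2}.
$$

The function $k$ is holomorphic on $\mathbb H$. Away from $z=\zeta$, the function $\phi$ is harmonic on $\Sigma$, with

$$
\partial_z\phi=-\frac{i\pi}2\frac k\xi .\tag{10}
$$

Outside a neighbourhood of $\zeta$ it obeys $|\phi|\le Cy/(1+|z|^2)$. Near $\zeta$, the relation $L(z)\cdot n=\xi$ gives

$$
\phi=\frac{i\bar\xi}{2(\bar z-\bar\zeta)}+O(1).\tag{11}
$$

There are cutoffs $0\le\chi_j\le1$, compactly supported in $\mathbb H\setminus Z$ and equal to one near $\zeta$, such that

$$
\chi_j\to1\ \text{ pointwise},\qquad\int|\phi|^2|\nabla\chi_j|^2d^2z\to0 .
$$

Indeed, cutting off at $y\sim1/j$ and at $|z|\sim j$ contributes $O(1/j)$ to this integral. Only finitely many zeros of $F$ remain in the support. Since $\phi$ is bounded near them, logarithmic cutoffs remove them at arbitrarily small cost.

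Let $\chi_0$ be a fixed cutoff that vanishes near $\zeta$ and equals one outside a small disc. Apply Caccioppoli's inequality $\int\chi^2|\nabla\phi|^2\le4\int|\phi|^2|\nabla\chi|^2$ on $\Sigma$, with $\chi=\chi_0\chi_j$. By (10) and Fatou's lemma, $k\in\mathcal A_F$.

Now take $f\in\mathcal A_F$. The product $\phi\,\overline{f/\xi}$ is single-valued on $\mathbb H\setminus Z$, because both factors are odd. By (10) and (11), in the sense of distributions,

$$
\partial_z\big(\phi\,\overline{f/\xi}\big)=-\frac{i\pi}2\Big(\frac{k\bar f}{|F|}-\overline{f(\zeta)}\,\delta_\zeta\Big).
$$

Test this against $\chi_j$. By Cauchy–Schwarz, the left side is at most $\|f\|_{\mathcal A_F}(\int|\phi|^2|\nabla\chi_j|^2)^{1/2}$, which tends to zero. Hence $\int k\bar f\,|F|^{-1}d^2z=\overline{f(\zeta)}$, that is, $k=\mathcal K_F(\cdot,\zeta)$. Points $\zeta\in Z$ follow by continuity, and Proposition 1 is proved. ∎

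## 4. The isospectral torus

Assume that $X_F$ is not empty. Cauchy transforms of measures are of bounded type, so the zeros of $F$ satisfy the Blaschke condition [16]. By (5) they lie in a bounded set. Let $z_1,z_2,\dots$ be the zeros **of odd order** in $\mathbb H$, each listed once, and put

$$
\Theta(z)=\prod_k\frac{z-z_k}{z-\bar z_k},\qquad\ell=\sqrt{F/\Theta}\sim z^\kappa\quad(z\to\infty).
$$

The function $\ell$ is holomorphic on $\mathbb H$. For $L\in X_F$ we write $v=L/\ell$, so that $\mathbf v^2=\Theta$ and $v(\infty)=e_3$. Define the compact set

$$
\mathcal T_F=\{L\in X_F:\ \|\mathbf L(z)\|\le|\ell(z)|\ \text{ on }\mathbb H\}.\tag{12}
$$

**Proposition 2.** *The set $X_F$ carries exactly one invariant probability measure $\mu_F$. On $\mathcal T_F$ the flows generate a dense subgroup of a transitive compact connected abelian group, and $\mu_F$ is its Haar measure. The set $\mathcal T_F$ contains the point*

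$$
L^*=\ell\,\Big(\frac{1-\Theta}{2i},\ 0,\ \frac{1+\Theta}2\Big).\tag{13}
$$

Theorem 1 follows at once from Lemma 1 and Propositions 1 and 2. An invariant measure exists by the Markov–Kakutani theorem, so the issue is uniqueness. Infinite-dimensional isospectral tori are known for self-adjoint operators [17]. Here the Lax matrix is not self-adjoint, and we give a direct proof.

### 4.1 Support of an invariant measure

For $f\in\mathcal A_F$ we have $\int|f/\ell|^2d^2z\le\|f\|^2_{\mathcal A_F}$, because $|\Theta|\le1$. So $f/\ell$ has no poles and lies in the ordinary Bergman space of $\mathbb H$, whose kernel on the diagonal is $1/(4\pi y^2)$. Consequently $4\pi y^2\mathcal K_F(z,z)\le|\ell(z)|^2$. Proposition 1 then gives, for every invariant measure,

$$
\mathbb E|v(z)|^2\le1 .
$$

By Fubini's theorem, $v$ is almost surely locally square integrable, hence holomorphic. Map $\mathbb H$ to the unit disc. The circle means of $|v|^2$ increase with the radius, so almost surely $v\in H^2$, and $\mathbb E\|v\|_{H^2}^2\le1$.

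On the boundary, however, $|v|^2\ge|v\cdot v|=1$. Equality must therefore hold almost everywhere, for almost every $L$. Then $\operatorname{tr}\mathbf v^\dagger\mathbf v=2$ and $|\det\mathbf v|=1$, so $\mathbf v$ is unitary on the boundary, and $\|\mathbf v\|\le1$ inside. Every invariant measure is thus carried by $\mathcal T_F$.

### 4.2 Equicontinuity

Let $L,\tilde L\in X_F$, and let $G$ be a holomorphic matrix on $\mathbb H$ with $\|G\|\le1$ and $\mathbf LG=G\tilde{\mathbf L}$. Evolve both points with $\mathcal D_w$, and set $G_t=U_tG\tilde U_t^{-1}$, with $U_t$ as in Lemma 2. Then $\mathbf L_tG_t=G_t\tilde{\mathbf L}_t$. We claim that

$$
\|G_t\|\le1\quad\text{on }\mathbb H.\tag{14}
$$

The matrices $U_t$ and $\tilde U_t$ are continuous and unitary at every point of $\mathbb R\cup\{\infty\}$ other than $w$. Near $w$, the intertwining relation lets us write

$$
\dot G_t=\frac i2(D_tG_t-G_t\tilde D_t),\qquad D_t=\frac{\mathbf L_t(z)-\mathbf L_t(w)}{z-w}.\tag{15}
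$$

Here $D_t$ and $\tilde D_t$ are holomorphic at $z=w$ and Hermitian at that point. So $\limsup\|G_t\|\le1$ at every boundary point, and the maximum principle gives (14). Taking $\tilde L=L$ and $G=\mathbf v$ shows that the flows preserve $\mathcal T_F$.

Let $\mathcal G$ be the group generated by the flows $\mathcal D_w$. Suppose that $L_k,\tilde L_k\in\mathcal T_F$ have a common limit, that $\gamma_k\in\mathcal G$, and that

$$
\gamma_kL_k\to L^\circ,\qquad\gamma_k\tilde L_k\to\tilde L^\circ .
$$

Equicontinuity of $\mathcal G$ amounts to showing that $L^\circ=\tilde L^\circ$.

The matrices $W_k=\frac12(1+\mathbf L_k\tilde{\mathbf L}_k/F)$ intertwine $\mathbf L_k$ and $\tilde{\mathbf L}_k$. They tend to $1$ on $\mathbb H\setminus Z$, and $\Theta W_k=\frac12(\Theta+\mathbf v_k\tilde{\mathbf v}_k)$ has norm at most one. Transport $W_k$ along the flows that make up $\gamma_k$, and call the result $E_k$. By (14) and $\det U_t=1$,

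$$
\|\Theta E_k\|\le1,\qquad\det E_k=\det W_k\to1 .
$$

For a fixed large $R$, the matrix $W_k$ is holomorphic on $\{|z|>R\}\cup\{\infty\}$, equals $1$ at infinity, and satisfies $\overline{W_k(\bar z)}=\sigma_2W_k(z)\sigma_2$. The matrix $E_k$ inherits these three properties. Indeed, (15) shows that no singularity appears at $w$, while $U_t$ has the same symmetry and $U_t(\infty)=1$. Since $\Theta(\infty)=1$, the $E_k$ are uniformly bounded in a full neighbourhood of infinity. A subsequence therefore converges to a meromorphic matrix $E$ with

$$
\|\Theta E\|\le1,\qquad\det E=1,\qquad E(\infty)=1,\qquad\mathbf v^\circ=E\,\tilde{\mathbf v}^\circ E^{-1}.
$$

Suppose that $E$ has a pole at a zero $z_j$ of $\Theta$. The pole is simple, so the Smith form of $E$ is

$$
E=A_1\operatorname{diag}\big((z-z_j)^{-1},\,z-z_j\big)A_2,
$$

with $A_1$ and $A_2$ holomorphic and invertible near $z_j$. Put $T=A_2\tilde{\mathbf v}^\circ A_2^{-1}$. As $\mathbf v^\circ$ is holomorphic, $T_{12}$ vanishes to second order at $z_j$. The identity $\Theta=T_{11}^2+T_{12}T_{21}$ then forces $T_{11}(z_j)=0$. So $\Theta$ has a multiple zero at $z_j$, contrary to its definition.

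Hence $E$ is holomorphic, and dividing by the Blaschke product gives $\|E\|\le1$. A contraction of determinant one is unitary, and a holomorphic unitary matrix is constant. So $E=1$ and $L^\circ=\tilde L^\circ$.

By the Arzelà–Ascoli theorem, the closure $\overline{\mathcal G}$ is a compact connected abelian group of homeomorphisms of $\mathcal T_F$.

### 4.3 Transitivity

We show that every orbit of $\overline{\mathcal G}$ contains $L^*$. Let $L$ maximise $B_1$ on the orbit. Since $\mathcal D_wB_1=L_2(w)$, the first-order conditions give $L_2\equiv0$. The second derivatives are

$$
\mathcal D_{w'}\mathcal D_wB_1=L_3(w)L_3(w')\,\frac{f(w)-f(w')}{w-w'},\qquad f=L_1/L_3 .
$$

They form a negative semidefinite matrix for every finite set of large real points.

Loewner's theorem [18] states that a real $C^1$ function on an interval, all of whose divided-difference matrices are positive semidefinite, extends holomorphically to $\mathbb H$ with nonnegative imaginary part. Applied to $-f$, it gives $\operatorname{Im}f\le0$ on $\mathbb H$. In terms of $v_\pm=v_3\pm iv_1$, this reads $|v_-|\le|v_+|$.

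Because $v_2=0$, the numbers $|v_\pm|$ are the singular values of $\mathbf v$. Thus $|v_\pm|\le1$ and $v_+v_-=\Theta$. A zero of $v_+$ would be a multiple zero of $\Theta$, so $v_-$ vanishes at every $z_k$. Then $v_+$ and $v_-/\Theta$ are both bounded by one and have product one, so they are constant. The normalisation at infinity gives $v_+=1$ and $v_-=\Theta$, which is (13).

The action is therefore transitive. A transitive action of a compact group has a unique invariant probability measure, and it has full support. This completes the proofs of Proposition 2 and Theorem 1. ∎

## 5. Form factors

### 5.1 Populations and photon number

Letting $\zeta\to\infty$ in (4) gives the Cauchy transform of the level populations:

$$
K_F(z):=\lim_{N\to\infty}\langle\hat L_3(z)\rangle=-\pi\lim_{\zeta\to i\infty}\bar\zeta^{\,2-\kappa}\mathcal K_F(z,\zeta).\tag{16}
$$

By (5), $(z^{1-\kappa}L_3)^2$ is an affine function of the state on $X_F$, up to $O(1/z)$. Averaging $F=L_3^2+L_1^2+L_2^2$ therefore gives

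$$
\lim_{N\to\infty}\langle\hat B^2\rangle=\lim_{z\to\infty}z^{2-2\kappa}\big(F(z)-K_F(z)^2\big).\tag{17}
$$

For the DJCG model, the left side is the limit of $4g^2\langle b^\dagger b\rangle/N$. For the Richardson model it measures the pair condensate.

Section 4.3 and rotation invariance show that the maximum of $|B|$ on $\mathcal T_F$ is $B_1(L^*)=\sum_k\operatorname{Im}z_k$. This agrees with the maximal amplitude of finite-gap waves [19]. Since $\mu_F$ has full support, we obtain a criterion valid throughout the spectrum.

**Corollary 1.** *Eigenstates with profile $F$ have a macroscopic photon number, or a macroscopic pair condensate, if and only if $F$ has a zero of odd order in $\mathbb H$.*

### 5.2 Off-diagonal form factors

**Corollary 2.** *Let $\Psi_N$ be eigenstates with profile $F$ and energies $E_N$. Let $\Psi'$ run over an orthonormal basis of eigenstates, with energies $E'$. Then*

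$$
\sum_{\Psi'}|\langle\Psi'|\hat A|\Psi_N\rangle|^2\,\delta_{E'-E_N}
$$

*converges weakly to the spectral measure of $A$ for the operator $-i\mathcal D_H$ on $L^2(\mu_F)$. This limit is pure point.*

*Proof.* The $k$-th moment is $\langle\hat A^\dagger\operatorname{ad}_H^k\hat A\rangle$. By (8) and (3), it converges to $\int\bar A\,(-i\mathcal D_H)^kA\,d\mu_F$. These moments determine the measure, by (7). The flow $\mathcal D_H$ commutes with the transitive abelian group $\overline{\mathcal G}$, so it acts on $\mathcal T_F$ by translations. The characters of the group diagonalise it. ∎

### 5.3 Finitely many zeros

Suppose that there are $m<\infty$ zeros of odd order. Put $y_k=\operatorname{Im}z_k$ and $Q=\prod_k(z-z_k)(z-\bar z_k)$. On $\mathcal T_F$, the vector $P=v\prod_k(z-\bar z_k)$ satisfies $P\cdot P=Q=|P|^2$ on the real axis, so it is real there. By reflection, it is a real polynomial vector with leading term $z^me_3$. The transverse part of its next coefficient is $B$.

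For $m=0$ we get $B=0$, and for $m=1$ we get $|B|=y_1$. In both cases the photon density does not fluctuate.

For $m=2$, pass to a rotating frame in which $\operatorname{Re}(z_1+z_2)=0$. Write $P=z^2e_3+zB+C$ and $Q=z^4+q_2z^2+q_1z+q_0$. Then

$$
2C_3+|B|^2=q_2,\qquad2B\cdot C=q_1,\qquad|C|^2=q_0 .
$$

The flow $\mathcal D_H$ reads $\dot B=e_3\times C$, $\dot C=B\times C$. For $Y=|B|^2$ this gives $\dot Y^2=\Gamma(Y)$ and $\ddot Y=\frac12\Gamma'(Y)$, where

$$
\Gamma(Y)=4q_0Y-Y(Y-q_2)^2-q_1^2=(Y_+-Y)(Y-Y_-)(Y+d^2),
$$

with $Y_\pm=(y_1\pm y_2)^2$ and $d=\operatorname{Re}(z_1-z_2)$. The roots $Y_\pm$ are simple, and $Y\geq0$ oscillates periodically between them on every trajectory. The limit law of $4g^2b^\dagger b/N$ is therefore

$$
\text{const}\cdot\frac{dY}{\sqrt{(Y_+-Y)(Y-Y_-)(Y+d^2)}},\qquad Y_-<Y<Y_+ .\tag{18}
$$

A single eigenstate of this type has photon-number fluctuations of order $N$.

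## 6. Density of states

We now determine which profiles occur, and how often. Assume that $\frac1N\sum_j\delta_{\epsilon_j}\to\nu$. Fix a circle centred at $0$ that encloses $I$. For $F$ holomorphic off $I$, let $\mathcal N_N(F,\delta)$ be the number of eigenstates, with multiplicity, for which $|F_N-F|\le\delta$ on that circle. This condition bounds $M/N$. Put

$$
h(a)=-\frac{1+a}2\log\frac{1+a}2-\frac{1-a}2\log\frac{1-a}2 .
$$

**Theorem 2.** *If $F\neq L\cdot L$ for every classical $L$ with $|s|\le\alpha\nu$, then $\mathcal N_N(F,\delta)=0$ for small $\delta$ and large $N$. Otherwise the measure $s^*$ of the point (13) satisfies $|s^*|=\alpha\,a\,\nu$ for a function $0\le a\le1$, and*

$$
\lim_{\delta\to0}\limsup_{N\to\infty}\frac{\log\mathcal N_N(F,\delta)}N=\lim_{\delta\to0}\liminf_{N\to\infty}\frac{\log\mathcal N_N(F,\delta)}N=\int h(a)\,d\nu .\tag{19}
$$

*If $d\nu=\rho\,d\epsilon$, then*

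$$
a(\epsilon)=\frac{|\operatorname{Im}\sqrt{F(\epsilon+i0)}|}{\pi\alpha\rho(\epsilon)}.
$$

*Proof.* The first statement follows from Lemma 1 and Vitali's theorem.

For $L\in X_F$, the points of $X_F$ whose variation measure is at most $|s|$ form a compact set preserved by the flows. This set carries an invariant measure, so it contains $\mathcal T_F$. Hence

$$
|s^*|\le|s|\qquad\text{for all }L\in X_F.\tag{20}
$$

In particular $a\le1$. On the real axis $|L^*|^2=|F|$, so $L^*$ is $\sqrt F$ times a real unit vector. Stieltjes inversion then gives the stated formula for $a$.

*Lower bound.* Write $s^*=\frac12N\hbar\,\vec a\,\nu$. Choose continuous fields $\vec a_N$, with $|\vec a_N|\le1$, that converge to $\vec a$ in $L^1(\nu)$ sufficiently slowly. Take the product state $\bigotimes_j\frac12(1+\vec a_N(\epsilon_j)\cdot\vec\sigma)$. For $\kappa=1$, multiply it by a coherent state with the field $B$ of $L^*$, truncated at a large multiple of $N$ photons.

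By the law of large numbers, this sequence has profile $F$. Its entropy is $N\int h(a)\,d\nu+o(N)$. It gives weight $1-o(1)$ to the eigenstates counted by $\mathcal N_N(F,\delta)$, and it lives in a space of dimension $e^{O(N)}$. Its entropy is therefore at most $\log\mathcal N_N(F,\delta)+o(N)$.

*Upper bound.* We use the block-spin method of [13]. Take any sequence $N\to\infty$, $\delta\to0$ along which $\mathcal N_N(F,\delta)>0$, and let $\varrho_N$ be the uniform mixture of the counted eigenstates. By Theorem 1 it converges to $\mu_F$.

Divide $I$ into intervals $I_k$ at points that are not atoms of $\nu$. Let $N_k$ be the number of levels in $I_k$, and $J_k$ the quantum number of their total spin. The subspace with a given $J_k$ has dimension at most $(N_k+1)e^{N_kh(2J_k/N_k)}$. A joint measurement of the $J_k$ and the photon number has polynomially many outcomes, so

$$
\log\mathcal N_N(F,\delta)\le\sum_kN_k\big\langle h(2J_k/N_k)\big\rangle+O(\log N).
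$$

We have $\hat s(I_k)^2=\hbar^2J_k(J_k+1)$, and the indicator of $I_k$ can be approximated by continuous functions. After division by $N$, the right side therefore tends to

$$
\int\sum_k\nu(I_k)\,h\Big(\frac{|s(I_k)|}{\alpha\nu(I_k)}\Big)\,d\mu_F .
$$

As the partition is refined, martingale convergence turns the inner sum into $\int h(\alpha^{-1}|ds/d\nu|)\,d\nu$. By (20), and because $h$ is decreasing, this is at most $\int h(a)\,d\nu$. ∎

Formula (19) plays the role of the Yang–Yang entropy for these models. The polarisation $a(\epsilon)$ agrees with the late-time spin distribution predicted by mean-field arguments in [10].

## 7. Steady states

Let the initial states $\varrho_N$ have profile $F$. For the product states used above, $F=L\cdot L$ is read off from the initial configuration. The *diagonal ensemble* is obtained by removing all matrix elements of $\varrho_N$ between different joint eigenspaces. It is the infinite-time average for any Hamiltonian in the commuting family that separates these eigenspaces.

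**Theorem 3.**

*(i) In the diagonal ensemble, every collective observable converges to $\int A\,d\mu_F$.*

*(ii) Let $T_N\to\infty$ at any rate, with $T_N=\infty$ allowed. Evolve with the Hamiltonian (1), whether or not it is degenerate. Then the averages of $\langle\hat L_3(z)\rangle$ and $\langle\hat B^2\rangle$ over $0\le t\le T_N$ converge to (16) and (17).*

*Proof.* The diagonal ensemble is stationary and has profile $F$, so (i) is a case of Theorem 1.

In (ii), the time-averaged state has profile $F$, and the expectation of $[H,\hat A]$ in it is $O(1/T_N)$. By Lemma 1 and (8), any limit measure is preserved by $\mathcal D_H$. By Lemma 2, the function $\phi=y\,\mathbb En_3$ is odd and harmonic on $\Sigma$, with $\partial_z\phi=-i\,\mathbb EL_3/2\xi$. Clearly $|\phi|\le y$. By (5), on the sheet $\xi\sim\pm z^\kappa$ we have $n_3=\pm1+O(|z|^{-2})$, so $\phi=\pm y+O(1/|z|)$.

The same statements hold for the function $\phi_F$ built from $\mu_F$. So $|\phi-\phi_F|$ is a bounded subharmonic function on $\mathbb H\setminus Z$ that tends to zero on $\mathbb R$ and at infinity. The discrete set $Z$ is removable, so this function vanishes identically. Hence $\mathbb EL_3=K_F$, and (17) follows as before. ∎

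For time-averaged populations and photon numbers, the long-time limit and the thermodynamic limit therefore commute.

As an example of the quenches studied numerically in [5], take the DJCG model with $\omega=0$ and the semicircular level density on $[-2,2]$. Start with all atoms in their ground state and $n_0$ photons, where $4g^2n_0/N\to\beta^2$ and $\beta>0$.

The map $z=i(\eta-1/\eta)$ sends the region $\{|\eta|>1,\ \operatorname{Re}\eta>0\}$ conformally onto $\mathbb H$. In this variable,

$$
F=\beta^2-\Big(\eta+\frac{g^2-1}\eta\Big)^2 .
$$

The zeros of $F$ correspond to the roots of $\eta^2-\beta\eta+g^2-1$ in that region. Section 5.3 then gives the photon statistics of the diagonal ensemble.

- If $\beta<g^2<2$, there is no such root, and only $o(N)$ photons remain.
- If $\beta>g^2$, there is one root $\eta_+>1$, and $b^\dagger b/N$ concentrates at $(\eta_+-1/\eta_+)^2/4g^2$.
- If $\beta<g^2$ and $g^2>2$, there are two roots, and the photon number follows the law (18). The exception is the curve $\beta^2=4(g^2-1)$. There the roots merge into a zero of even order, and the photon number is again $o(N)$.

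## 8. Conclusions

At finite $N$, the eigenvalues of the conserved charges determine form factors through the determinants of [4]. We have shown that at large $N$ their macroscopic profile is enough. It fixes the joint distribution of all collective observables in every eigenstate, the spectral weights of their form factors, the entropy, and the steady state after a quench. The sum over exponentially many eigenstates is replaced by the computation of one weighted Bergman kernel, or by one Haar average for higher correlations.

The results concern collective observables and give no rate of convergence. They leave open the behaviour of an individual spin, whose couplings to neighbouring levels are comparable to the level spacing.
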